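\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf E}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Robust Sparse Mean Estimation Is Hard without Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

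\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of a $k$-sparse mean in $\R^d$ under $\eps$-contamination, when the covariance of the inliers is bounded but unknown. If the inliers have bounded $t$-th moments along $k$-sparse directions, the statistically optimal error is $O(\eps^{1-1/t})$. Diakonikolas, Kane, Karmalkar, Pensia and Pittas attain this error efficiently when the moment bound has a sum-of-squares certificate. We show that without a certificate the higher moments are of no use to efficient algorithms. Under the planted clique conjecture, no algorithm running in time $\poly(d,1/\eps)$ has error $o(\sqrt\eps)$, whatever its sample size. This is tight, since bounded covariance already allows error $O(\sqrt\eps)$. The lower bound holds for every $t$. It holds even when all $k$-sparse marginals have tails $\exp(-s^\alpha)$, for any fixed $\alpha<2$, in which case the statistically optimal error is $\tilde O(\eps)$. Under the recovery conjecture for planted dense subgraph, we obtain the same barrier for bounded moments at every constant $\eps$. All our results follow from one reduction, which averages randomly chosen rows of an adjacency matrix.
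\end{abstract}

\section{Introduction}

Robust mean estimation asks for the mean of a high-dimensional distribution when a constant fraction of the data is untrustworthy. Efficient algorithms with dimension-independent error have been known since \cite{DKKLMS16,LRV16}; see the book \cite{DK23}. In the \emph{sparse} version of the problem the mean has at most $k$ nonzero coordinates. Only the marginals along $k$-sparse directions are then statistically relevant, and $\poly(k,\log d,1/\eps)$ samples suffice.

We prove our lower bounds against the following oblivious adversary.

\begin{definition}[Contamination]\label{def:contam}
A distribution $P$ is an \emph{$\eps$-contamination} of a distribution $D$ if $\dtv(P,D)\le\eps$. The algorithm receives i.i.d.\ samples from $P$.
\end{definition}

The adversary of the strong contamination model inspects $m$ samples from $D$ and replaces a fraction of them. With budget $2\eps m$ it can simulate Definition~\ref{def:contam}, except with probability $e^{-\Omega(\eps m)}$. Our lower bounds therefore apply to that model as well.

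The achievable error depends on what is assumed about the inliers. If their covariance is at most the identity and their coordinates have bounded fourth moments, then error $O(\sqrt\eps)$ is achievable in polynomial time \cite{DKLP22}. If their $t$-th moments are bounded along $k$-sparse directions, an exhaustive search achieves error $O(\eps^{1-1/t})$ \cite{DKKPP22}. The main algorithm of \cite{DKKPP22} reaches the same error in polynomial time for each fixed $t$. However, it needs the moment bound to be \emph{certifiable}, meaning that it has a low-degree sum-of-squares (SoS) proof from the axioms that describe $k$-sparse unit vectors.

Certifiability concerns proofs, and it plays no role in the statistical theory. This raises the following question, which is the sparse form of a question of Hopkins and Li \cite{HL19}.
\begin{quote}
\emph{Can an efficient algorithm beat error $\sqrt\eps$ when the higher moments along sparse directions are bounded, but not certifiably so?}
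\end{quote}
The lower bounds of \cite{DKKPP22} do not address it. They concern the number of samples that statistical query (SQ) algorithms need, and their hard instances are certifiable.

We answer the question in the negative, for all efficient algorithms and all polynomial sample sizes, under standard conjectures about planted subgraphs.

\subsection{Our Results}

We first define two classes of inlier distributions. For a real random variable $W$, write $\|W\|_{L_p}=(\E|W|^p)^{1/p}$.

\begin{definition}[Inlier Classes]\label{def:classes}
Let $D$ be a distribution on $\R^d$ with a $k$-sparse mean $\mu$ and with $\Cov(D)\preceq I$. Let $Y\sim D$.
\begin{enumerate}[itemsep=0pt]
\item For $t\ge4$, we write $D\in\cM_{k,t}$ if $\|\ip{v,Y-\mu}\|_{L_t}\le\sqrt t$ for all $k$-sparse unit vectors $v$.
\item For $1\le\alpha<2$, we write $D\in\cT_{k,\alpha}$ if $\|\ip{v,Y-\mu}\|_{L_p}\le p^{1/\alpha}$ for all $k$-sparse unit vectors $v$ and all $p\ge2$.
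\end{enumerate}
An \emph{estimator with error $\Delta$} for such a class is an algorithm that is given $d,k,\eps$ and samples from an $\eps$-contamination of any $D$ in the class. With probability at least $0.9$, it must output $\widehat\mu$ with $\|\widehat\mu-\mu\|_2\le\Delta$.
\end{definition}

The second condition says that sparse marginals have tails $\exp(-\Omega(s^\alpha))$. The case $\alpha=1$ is subexponential, and the excluded endpoint $\alpha=2$ is subgaussian. Without a limit on time, the error is $O_t(\eps^{1-1/t})$ for $\cM_{k,t}$ and $O(\eps\log^{1/\alpha}(1/\eps))$ for $\cT_{k,\alpha}$. In polynomial time, \cite{DKLP22} gives error $O(\sqrt\eps)$ for both classes.

To state our assumptions, let $\cG(n,k,\beta)$ be the following random graph on $n$ vertices. A uniformly random set $Q$ of $k$ vertices is chosen. Pairs inside $Q$ are edges with probability $(1+\beta)/2$, and all other pairs are edges with probability $1/2$, independently. For $\beta=1$, the set $Q$ is a planted clique \cite{Jer92,Kuc95}.

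\begin{conjecture}[Planted Clique]\label{conj:pc}
Let $k=k(n)=o(\sqrt n)$. No randomized polynomial-time algorithm, given $k$, distinguishes $\cG(n,1/2)$ from $\cG(n,k,1)$ with success probability $2/3$ under each hypothesis for all large $n$.
\end{conjecture}

The \emph{weak} form of Conjecture~\ref{conj:pc} makes this assertion only for $k=\lceil n^{1/2-\eta}\rceil$, for each fixed $\eta\in(0,1/2)$.

Our main result shows that the algorithm for bounded covariance remains optimal even when the sparse marginals are nearly subgaussian.

\begin{theorem}[The $\sqrt\eps$ Barrier for Light Tails]\label{thm:tails}
Assume Conjecture~\ref{conj:pc} and fix $1\le\alpha<2$. Let $h$ be any function with $h(\eps)\to0$ as $\eps\to0$. No estimator for $\cT_{k,\alpha}$ with error $h(\eps)\sqrt\eps$ runs in time $\poly(d,1/\eps)$.
\end{theorem}

Up to a constant rescaling, $\cT_{k,\alpha}$ is contained in $\cM_{k,t}$, so the same conclusion holds for every fixed $t$. The estimator may draw as many samples as its running time permits.

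The hard inliers also have subgaussian coordinates. They thus satisfy the coordinate-wise tail hypothesis under which the algorithm of \cite{DKKPP22} works. The only hypothesis they can fail is certifiability, which therefore cannot be dropped from that result.

The next theorem needs only the weak conjecture. It shows that the statistically optimal error is missed by a polynomial factor in $k$ whenever $\eps$ is polynomially small in $k$.

\begin{theorem}[Polynomially Small Contamination]\label{thm:poly}
Assume the weak form of Conjecture~\ref{conj:pc}. Fix $t\ge4$ and $\delta,\gamma>0$. For $\eps=k^{-\gamma}$, no polynomial-time estimator for $\cM_{k,t}$ has error
\[
k^{-\delta}\cdot\min\big\{\sqrt\eps,\ k^{1/t}\eps^{1-1/t}\big\}.
\]
\end{theorem}

The minimum equals $\sqrt\eps$ when $\eps\ge k^{-2/(t-2)}$, and in that range the bound is tight up to the factor $k^{-\delta}$. Some restriction of this kind is unavoidable. Estimating each coordinate separately gives error $O_t(\sqrt k\,\eps^{1-1/t})$, which is below $\sqrt\eps$ once $\eps\ll k^{-t/(t-2)}$.

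Theorems~\ref{thm:tails} and~\ref{thm:poly} leave room for an algorithm whose running time is $d^{f(\eps)}$ for some function $f$. We exclude such algorithms for $\cM_{k,t}$ using the conjectured hardness of recovering a planted dense subgraph below the message-passing threshold.

\begin{conjecture}[Planted Dense Subgraph Recovery]\label{conj:pds}
There is a constant $c_0\in(0,1]$ such that the following holds for every fixed $\eta\in(0,1/2)$. Let $k=\lceil n^{1/2+\eta}\rceil$ and $\beta=c_0\sqrt n/k$. No randomized polynomial-time algorithm, given $G\sim\cG(n,k,\beta)$, outputs a unit vector $u$ with $\ip{u,\one_Q}\ge\sqrt k/10$ with probability $1/2$ for all large $n$.
\end{conjecture}

The predicted threshold is $c_0=1/\sqrt e$ \cite{HWX18}. See \cite{SW22,SW25} for evidence from low-degree polynomials.

\begin{theorem}[Constant Contamination]\label{thm:const}
Assume Conjecture~\ref{conj:pds}. There is a constant $c>0$ such that, for every fixed $t\ge4$ and every fixed $\eps\in(0,1/2]$, no estimator for $\cM_{k,t}$ with error $c\sqrt\eps$ runs in time $\poly(d)$.
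\end{theorem}

Each reduction calls the estimator once, in dimension $\lfloor n/2\rfloor$. Superpolynomial lower bounds for the graph problems therefore transfer to estimation. All three theorems also hold when outliers can only be added, in the $(2,k)$-norm formulation of \cite{DKKPP22}; see Section~\ref{sec:huber}.

\paragraph{What We Do Not Prove.}
Our inliers have bounded covariance in all directions, but their higher moments are bounded only along sparse directions. We do not settle the dense question of \cite{HL19}, in which the higher moments are bounded along all directions. We also leave open the endpoint $\alpha=2$.

\subsection{Overview of Techniques}

\paragraph{Making Samples Worthless.}
The usual reductions from planted clique treat the rows of the $\pm1$ adjacency matrix as samples. They can only prove lower bounds for a limited sample size, because the graph has only $n$ rows. We instead use the rows to \emph{define} a distribution, from which we can sample as often as the estimator likes. The randomness of the graph now serves to show that this distribution has good moments.

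\paragraph{Averaging Sets the Contamination Rate.}
A sample is the sum of $N$ random rows, divided by $\sqrt N$. About $k$ of the $n$ rows belong to the clique, and we declare a sample to be an outlier if it uses one of them. With $N\approx\eps n/k$ this has probability about $\eps$.

Along the normalized indicator of the clique, a clique row moves the sample by
\[
K=\sqrt{k/N}\approx\frac{k}{\sqrt n}\cdot\frac1{\sqrt\eps}.
\]
The outliers therefore shift the mean by $\eps K\approx(k/\sqrt n)\sqrt\eps$. The covariance is bounded because a random sign matrix has operator norm $O(\sqrt n)$. So the threshold $k\approx\sqrt n$ of planted clique corresponds exactly to the threshold $\sqrt\eps$ of robust estimation.

\paragraph{Why the Inliers Have Light Tails.}
A $k$-sparse direction can be perfectly aligned with any single row, so jumps of size $K$ also occur among the inliers. However, a sparse direction can be aligned with only $O(\log n)$ ordinary rows at once, whereas the clique direction is aligned with about $k$ rows. Inlier jumps are thus rarer than outlier jumps by a factor of nearly $k$, and this bounds any fixed moment.

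To control all moments at once, we must also prevent an aligned row from being drawn repeatedly. We split the rows into $N$ groups and draw one row from each. A sample that contains $M$ well-aligned rows then moves by only $O(K\min\{M,\sqrt{M\log n}\})$, and this happens with probability $n^{-\Omega(M)}$. Interpolating between the two bounds gives every exponent $\alpha<2$.

\subsection{Prior and Related Work}

The SoS approach to robust mean estimation under certifiable moments is due to \cite{HL18,KSS18}, and its sparse version is due to \cite{DKKPP22}. Efficient robust sparse estimation began with \cite{BDLS17}; see \cite{IP26} for recent fast algorithms.

Certificates are known to exist for distributions that are subgaussian along all directions \cite{DHPT24}, and for log-concave distributions \cite{Sto26}. Hopkins and Tiegel \cite{HT26} certify the $t$-th moment of any distribution whose $t$-th moments are bounded along all directions, losing a factor $d^{1/4-1/(2t)}$.

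The closest work on hardness is that of Hopkins and Li \cite{HL19}, for the dense problem. They show that \emph{certifying} moment bounds is hard under the small-set expansion hypothesis. They prove hardness of \emph{estimation} for resilient distributions, under a nonstandard variant of that hypothesis. They also point out that SQ lower bounds cannot resolve their question, because an SQ algorithm may perform an exhaustive search for free. The use of averaging together with Rosenthal's inequality to obtain light moments appears in their certification result.

Known computational lower bounds for robust sparse mean estimation concern the sample size. These include the SQ bounds of \cite{DKS17,DKKPP22} and the reduction of Brennan and Bresler \cite{BB20} from a variant of planted clique. The hard instances in those works become easy with a larger polynomial number of samples. Forming samples from the rows of an adjacency matrix goes back to the work of Berthet and Rigollet on sparse PCA \cite{BR13}.

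\subsection{Organization}

Section~\ref{sec:prelim} collects notation and probabilistic facts. Section~\ref{sec:reduction} constructs the contaminated distribution and its inliers. Section~\ref{sec:moments} bounds the moments of the inliers. Section~\ref{sec:lower} proves the three theorems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are natural. We write $\|A\|_2$ for the operator norm of a matrix and $\one_S$ for the indicator vector of a set $S$. The \emph{$(2,k)$-norm} $\|x\|_{2,k}$ is the maximum of $\ip{v,x}$ over $k$-sparse unit vectors $v$. It satisfies $\|x\|_{2,k}\le\sqrt k\,\|x\|_\infty$.

The letter $C$ denotes an absolute constant that may change from line to line. The constants $C_t$ and $C_\alpha$ depend only on their subscripts. Asymptotic statements refer to $n\to\infty$ with $t$ and $\alpha$ fixed.

\begin{fact}[{\cite[Theorem 4.4.5]{Ver18}}]\label{fact:matrix}
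Let $A$ be an $a\times b$ matrix with independent mean-zero entries in $[-2,2]$. For every $u>0$, we have $\|A\|_2\le C(\sqrt a+\sqrt b+u)$ with probability at least $1-2e^{-u^2}$.
\end{fact}

\begin{fact}[Rosenthal's Inequality, {\cite[Theorem 4.1]{Pin94}}]\label{fact:ros}
Let $Z_1,\dots,Z_N$ be independent mean-zero real random variables. For every $p\ge2$,
\[
\Big\|\sum_lZ_l\Big\|_{L_p}\le C\sqrt p\,\Big(\sum_l\E Z_l^2\Big)^{1/2}+Cp\,\big\|\max_l|Z_l|\big\|_{L_p}.
\]
\end{fact}

\section{From Graphs to Contaminated Distributions}\label{sec:reduction}

This section and the next prove the following proposition.

\begin{proposition}[Reduction]\label{prop:main}
There is an absolute constant $\Lambda\ge1$ with the following property. Fix $t\ge4$ and $1\le\alpha<2$. Let $k$, $\eps\in(0,1/2]$ and $\beta\in(0,1]$ depend on $n$ and satisfy
\begin{equation}\label{eq:standing}
n^{1/4}\le k\le\eps n/\log^3n.
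\end{equation}
Given $k$, $\eps$ and a graph $G$ on $n$ vertices, one can sample in polynomial time from a distribution $P_G$ on $\R^d$, where $d=\lfloor n/2\rfloor$.

Suppose that $G\sim\cG(n,1/2)$ (the null case) or $G\sim\cG(n,k,\beta)$ (the planted case). With probability $1-o(1)$ over $G$, the distribution $P_G$ is an $\eps$-contamination of a distribution $D_G$ with $O(1)$-subgaussian coordinates such that:
\begin{enumerate}[itemsep=2pt]
\item In the null case, $D_G$ has mean zero. In the planted case, its mean $\mu_G$ is a negative multiple of $\one_S$ for a set $S\subseteq Q$ with $|S|\ge k/5$, and
\[
\frac{1}{14\Lambda}\cdot\frac{\beta k}{\sqrt n}\,\sqrt\eps\ \le\ \|\mu_G\|_2\ \le\ \frac{\beta k}{\sqrt n}.
\]
\item If $\eps^{1-t/2}k^{t-1}\le n^{t/2}/\log^tn$, then $D_G\in\cM_{k,t}$.
\item If $\sqrt n/\log n\le k\le\sqrt n$ and $\eps\ge(\log n)^{1-2/\alpha}$, then $D_G\in\cT_{k,\alpha}$.
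\end{enumerate}
\end{proposition}

We first construct unscaled distributions $P$ and $D$. At the end we divide the samples by $\Lambda$.

\subsection{The Sampler}

Set $g=\lceil2k/\eps\rceil$ and $N=\lfloor n/(2g)\rfloor$. For large $n$, condition \eqref{eq:standing} gives $N\ge1$, and hence
\begin{equation}\label{eq:params}
4k\le\frac{2k}\eps\le g\le\frac{3k}\eps,\qquad
\frac n4\le Ng\le\frac n2,\qquad
\frac{\eps n}{12k}\le N\le\frac{\eps n}{4k}.
\end{equation}

Call the first $d$ vertices \emph{columns}. Call the next $Ng$ vertices \emph{rows}, and denote this set by $R$. Let $A\in\{\pm1\}^{R\times[d]}$ have $A_{zi}=1$ exactly when $\{z,i\}$ is an edge, and let $a_z\in\R^d$ be its row $z$. Split $R$ into $N$ consecutive groups $R_1,\dots,R_N$ of size $g$. Let $\bar a_l$ be the average of the rows in $R_l$.

Choose $z_l\in R_l$ uniformly and independently for each $l\in[N]$. We define $P$ to be the distribution of
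\begin{equation}\label{eq:X}
X=\frac1{\sqrt N}\sum_{l=1}^N(a_{z_l}-\bar a_l).
\end{equation}
The sampler uses only $G$, $k$ and $\eps$.

\subsection{Deterministic Conditions on the Graph}

In the planted case, let $B=Q\cap R$ and $S=Q\cap[d]$. In the null case, let $B=S=\emptyset$. Put
\[
\widetilde A=A-\beta\,\one_B\one_S^T.
\]
Conditioned on $B$ and $S$, the entries of $\widetilde A$ are independent, have mean zero, and lie in $[-2,2]$. The rows of $\widetilde A$ outside $B$ coincide with those of $A$.

Let $b_l=|B\cap R_l|$. By \eqref{eq:params}, $b_l\le k\le g/4$. Define $w\in\R^R$ by
\[
w_z=-\frac1g\quad(z\in B),\qquad
w_z=\frac1{g-b_l}-\frac1g\quad(z\in R_l\setminus B),
\]
and let $e=N^{-1/2}\widetilde A^Tw$. Since $b_l\le g-b_l$,
\[
\|w\|_2^2=\frac{|B|}{g^2}+\sum_l\frac{b_l^2}{g^2(g-b_l)}\le\frac{2k}{g^2}.
\]
Together with \eqref{eq:params}, this gives
\begin{equation}\label{eq:w}
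\frac{\|w\|_2^2}N\le\frac{2k}g\cdot\frac1{Ng}\le\frac{4\eps}n.
\end{equation}

\begin{lemma}\label{lem:good}
With probability $1-o(1)$ over $G$, the following hold.
\begin{enumerate}[label=(G\arabic*),itemsep=2pt]
\item $\|\widetilde A\|_2\le C\sqrt n$.
\item For every $k$-sparse unit vector $v$ and every $J\subseteq R\setminus B$,
\[
\sum_{z\in J}\ip{v,a_z}^2\le C(k+|J|)\log n.
\]
\item $\|e\|_2\le C\sqrt\eps$ and $\|e\|_\infty\le C\sqrt{\eps\log n/n}$.
\item In the planted case, $|B|\ge k/5$ and $|S|\ge k/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first three items, condition on $B$ and $S$. Item (G1) is Fact~\ref{fact:matrix} with $u=\sqrt n$.

For (G2), fix $j\ge1$. There are at most $n^{j+k}$ submatrices of $\widetilde A$ with $j$ rows and $k$ columns. Apply Fact~\ref{fact:matrix} to each of them with $u^2=2(j+k)\log n$. Except with probability $2n^{-(j+k)}$, all of them have squared operator norm at most $C(j+k)\log n$. The sum of these probabilities over $j$ is $o(1)$.

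For (G3), the bound on $\|e\|_2$ follows from (G1) and \eqref{eq:w}. The vector $w$ depends only on $B$. So each $e_i$ is a sum of independent mean-zero terms bounded by $2|w_z|/\sqrt N$. Hoeffding's inequality, \eqref{eq:w}, and a union bound over $i$ give the bound on $\|e\|_\infty$.

For (G4), both $|B|$ and $|S|$ are hypergeometric, with mean at least $k/4$ and variance at most $k$. Since $k\to\infty$, Chebyshev's inequality applies.
\end{proof}

From now on we fix a graph that satisfies (G1)--(G4). All probabilities refer to the sampler.

\subsection{The Inliers}

Let $D_0$ be the distribution of $X$ conditioned on the event that $z_l\notin B$ for all $l$. This event has probability at least $1-|B|/g\ge1-\eps/2$, so
\begin{equation}\label{eq:tv}
\dtv(P,D_0)\le\eps/2.
\end{equation}
Under $D_0$ the indices $z_l$ remain independent, and $z_l$ is uniform on $R_l\setminus B$. In particular, each row is chosen with probability at most $2/g$.

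\begin{lemma}\label{lem:D0}
The mean of $D_0$ is $\mu_0=\mu^*+e$, where
\[
\mu^*=-\frac{\beta|B|}{g\sqrt N}\,\one_S.
\]
In the planted case, $\frac1{14}\beta k\sqrt{\eps/n}\le\|\mu^*\|_2\le\beta k/\sqrt n$. Moreover, for every unit vector $u\in\R^d$,
\begin{equation}\label{eq:second}
\frac1N\sum_{l=1}^N\E_{D_0}\ip{u,a_{z_l}}^2\le C.
\end{equation}
Consequently $\Cov(D_0)\preceq CI$.
\end{lemma}

\begin{proof}
By \eqref{eq:X} and the definition of $w$, we have $\mu_0=N^{-1/2}A^Tw$. Substitute $A=\widetilde A+\beta\one_B\one_S^T$ and use $\ip{\one_B,w}=-|B|/g$. This gives $\mu_0=e+\mu^*$.

By \eqref{eq:params}, the quantity $g\sqrt N=\sqrt{g\cdot Ng}$ satisfies
\[
\sqrt{\frac{kn}{2\eps}}\le g\sqrt N\le\sqrt{\frac{3kn}{2\eps}}.
\]
Also, $(k/5)^{3/2}\le|B|\sqrt{|S|}\le k^{3/2}$ by (G4). The bounds on $\|\mu^*\|_2$ follow, because $5^{3/2}\sqrt{3/2}<14$ and $2\eps\le1$.

The left side of \eqref{eq:second} is at most
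\[
\frac2{Ng}\sum_{z\in R\setminus B}\ip{u,a_z}^2\le\frac8n\|\widetilde A\|_2^2\le C.
\]
By independence, it is an upper bound on the variance of $\ip{u,X}$ under $D_0$.
\end{proof}

The mean of $D_0$ is not exactly sparse, because of the term $e$. We cancel this term by adding a point mass. Let $\rho=\eps/2$ and define
\[
D=(1-\rho)D_0+\rho\,\delta_x,\qquad x=\mu^*-\frac{1-\rho}\rho\,e.
\]

\begin{lemma}\label{lem:D}
The distribution $D$ has mean $\mu^*$, and it satisfies $\dtv(P,D)\le\eps$ and $\Cov(D)\preceq CI$. Let $Y\sim D$ and $X\sim D_0$. For large $n$, every $k$-sparse unit vector $v$, and every $p\ge1$,
\begin{equation}\label{eq:transfer}
\|\ip{v,Y-\mu^*}\|_{L_p}\le\|\ip{v,X-\mu_0}\|_{L_p}+1.
\end{equation}
\end{lemma}

\begin{proof}
The vector $Y-\mu^*$ equals $(X-\mu_0)+e$ with probability $1-\rho$, and it equals $-(1-\rho)e/\rho$ otherwise. Hence it has mean zero. The bound on $\dtv(P,D)$ follows from \eqref{eq:tv}.

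By Lemma~\ref{lem:D0} and (G3),
\[
\Cov(D)=(1-\rho)\Cov(D_0)+\frac{1-\rho}\rho\,ee^T\preceq CI.
\]
Finally, (G3) and \eqref{eq:standing} give
\[
\frac{|\ip{v,e}|}\rho\le\frac{\sqrt k\,\|e\|_\infty}\rho\le C\sqrt{\frac{k\log n}{\eps n}}\le\frac C{\log n}\le1.
\]
Inequality \eqref{eq:transfer} now follows from the triangle inequality in $L_p$.
\end{proof}

\section{Moments in Sparse Directions}\label{sec:moments}

Fix a $k$-sparse unit vector $v$, and let $y_z=\ip{v,a_z}$ for $z\in R\setminus B$. Then $|y_z|\le\sqrt k$. Throughout this section the indices $z_l$ are distributed as under $D_0$. We must bound the moments of
\[
W=\ip{v,X-\mu_0}=\sum_{l=1}^NZ_l,\qquad Z_l=\frac{y_{z_l}-\E y_{z_l}}{\sqrt N}.
\]
The $Z_l$ are independent and centered, and $\sum_l\E Z_l^2\le C$ by \eqref{eq:second}.

Let $y_{(j)}$ be the $j$-th largest of the numbers $|y_z|$. Applying (G2) to the $j$ largest of them gives
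\begin{equation}\label{eq:sorted}
y_{(j)}^2\le C\Big(\frac kj+1\Big)\log n.
\end{equation}
None of the bounds below depends on $v$.

\subsection{A Fixed Moment}

\begin{lemma}\label{lem:fixed}
If $\eps^{1-t/2}k^{t-1}\le n^{t/2}/\log^tn$, then $\|W\|_{L_t}\le C\sqrt t$ for large $n$.
\end{lemma}

\begin{proof}
Since $t\ge4$, the series $\sum_jj^{-t/2}$ is at most $2$. So \eqref{eq:sorted} gives
\[
\sum_{z\in R\setminus B}|y_z|^t\le C_t(\log n)^{t/2}\,(k^{t/2}+n).
\]
Each row is chosen with probability at most $2/g\le8N/n$. Therefore
\[
\E\max_l|Z_l|^t\le\sum_l\E|Z_l|^t\le C_t(\log n)^{t/2}N^{1-t/2}\Big(\frac{k^{t/2}}n+1\Big).
\]
We bound the two resulting terms separately.

Using $N\ge\eps n/(12k)$ and the hypothesis, the first term is at most
\[
C_t(\log n)^{t/2}\,\eps^{1-t/2}k^{t-1}n^{-t/2}\le C_t(\log n)^{-t/2}.
\]
By \eqref{eq:standing} and \eqref{eq:params} we have $N\ge(\log n)^3/12$, so the second term is at most $C_t(\log n)^{3-t}$. Both terms tend to zero, and Fact~\ref{fact:ros} completes the proof.
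\end{proof}

\subsection{All Moments}

\begin{lemma}\label{lem:all}
Suppose that $\sqrt n/\log n\le k\le\sqrt n$ and $\eps\ge(\log n)^{1-2/\alpha}$. Then, for large $n$, we have $\|W\|_{L_p}\le Cp^{1/\alpha}$ for all $p\ge2$.
\end{lemma}

\begin{proof}
Let $\theta=2/\alpha-1\in(0,1]$ and $K=\sqrt{k/N}$. By \eqref{eq:params} and the hypotheses,
\begin{equation}\label{eq:K}
N\le\sqrt n\log n,\qquad K^2\le\frac{12k^2}{\eps n}\le12(\log n)^\theta.
\end{equation}
Choose constants $b,b'$ that depend only on $\alpha$ and satisfy $\alpha/4<b<b'<1/2$.

\medskip\noindent\emph{Large $p$.}
The rows $z_1,\dots,z_N$ are distinct. By Cauchy--Schwarz and (G2), every outcome satisfies
\[
\frac1{\sqrt N}\Big|\sum_ly_{z_l}\Big|\le\Big(\sum_ly_{z_l}^2\Big)^{1/2}\le C\sqrt{(k+N)\log n}\le Cn^{1/4}\log n.
\]
Hence $|W|\le Cn^{1/4}\log n$ always. Since $b/\alpha>1/4$, this is at most $p^{1/\alpha}$ when $p\ge n^b$ and $n$ is large.

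\medskip
For the rest of the proof, let $2\le p\le n^b$. Put $r=\lfloor n^{b'}\rfloor$, which is at most $k$ for large $n$. Let $T\subseteq R\setminus B$ consist of $r$ rows with the largest values of $|y_z|$. Write $W=W_1+W_2$, where $W_1$ and $W_2$ are the centered versions of
\[
\frac1{\sqrt N}\sum_{l:\,z_l\in T}y_{z_l}\qquad\text{and}\qquad\frac1{\sqrt N}\sum_{l:\,z_l\notin T}y_{z_l},
\]
respectively.

\medskip\noindent\emph{Rows outside $T$.}
By \eqref{eq:sorted}, every $z\notin T$ has $y_z^2\le Ck\log n/r$. So $W_2$ is a sum of $N$ independent centered terms, each of absolute value at most
\[
CK\sqrt{\log n/r}\le C\log n/\sqrt r.
\]
The sum of their variances is at most $C$, by \eqref{eq:second}. Since $p\le n^b$ and $b<b'$, Fact~\ref{fact:ros} gives
\[
\|W_2\|_{L_p}\le C\sqrt p+Cp\,\frac{\log n}{\sqrt r}\le C\sqrt p
\]
for large $n$.

\medskip\noindent\emph{Rows in $T$.}
Define
\[
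M=|\{l:z_l\in T\}|,\qquad U=\frac1{\sqrt N}\sum_{l:\,z_l\in T}|y_{z_l}|.
\]
Then $\|W_1\|_{L_p}\le2\|U\|_{L_p}$.

We bound $U$ in two ways. Since $|y_z|\le\sqrt k$, we have $U\le KM$. Since the chosen rows are distinct and $M\le r\le k$, Cauchy--Schwarz and (G2) give $U\le CK\sqrt{M\log n}$. Take the geometric mean of these bounds with weights $\theta$ and $1-\theta$. As $(1+\theta)/2=1/\alpha$, we obtain
\begin{equation}\label{eq:U}
U\le CK(\log n)^{(1-\theta)/2}M^{1/\alpha}.
\end{equation}

It remains to bound $M$. Two rows of one group are never both chosen, and different groups are independent. So any $j$ given rows are all chosen with probability at most $(2/g)^j$. Using $g\ge k\ge\sqrt n/\log n$, we get for large $n$ and all integers $j\ge1$ that
\[
\Pr[M\ge j]\le\Big(\frac{2r}g\Big)^j\le e^{-\lambda j},\qquad\text{where }\lambda=\tfrac12\big(\tfrac12-b'\big)\log n.
\]
Thus $M$ is stochastically dominated by an exponential random variable of rate $\lambda$. It follows that $\|M\|_{L_s}\le s/\lambda$ for every $s\ge1$. Taking $s=p/\alpha$ gives
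\[
\|M^{1/\alpha}\|_{L_p}\le(p/\lambda)^{1/\alpha}\le C_\alpha(\log n)^{-(1+\theta)/2}p^{1/\alpha}.
\]
Combining this with \eqref{eq:U} and \eqref{eq:K},
\[
\|U\|_{L_p}\le C_\alpha K(\log n)^{-\theta}p^{1/\alpha}\le C_\alpha(\log n)^{-\theta/2}p^{1/\alpha}\le p^{1/\alpha}
\]
for large $n$. Since $\sqrt p\le p^{1/\alpha}$, adding the bounds on $W_1$ and $W_2$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Let $P_G$ and $D_G$ be obtained from $P$ and $D$ by dividing the samples by a large absolute constant $\Lambda$. By Lemma~\ref{lem:D}, $P_G$ is an $\eps$-contamination of $D_G$, and $\Cov(D_G)\preceq I$. The mean of $D_G$ is $\mu^*/\Lambda$, which is $k$-sparse.

Item 1 follows from Lemma~\ref{lem:D0} and (G4). Items 2 and 3 follow from \eqref{eq:transfer} together with Lemmas~\ref{lem:fixed} and~\ref{lem:all}.

Under $D_0$, each coordinate of $X-\mu_0$ is a sum of $N$ independent centered terms of absolute value at most $2/\sqrt N$. It is therefore $O(1)$-subgaussian, by Hoeffding's inequality. By \eqref{eq:transfer}, the same is true of the coordinates under $D$.\qed

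\section{Computational Lower Bounds}\label{sec:lower}

In each proof we run the assumed estimator once on samples from the distribution built from $G$. The estimator is applied to a valid instance with probability $1-o(1)$ over $G$. So it meets its guarantee with overall probability at least $0.9-o(1)$.

\subsection{Proof of Theorem~\ref{thm:tails}}

Suppose that such an estimator exists. Set
\[
\eps=(\log n)^{1-2/\alpha},\qquad k=\Big\lceil\sqrt n\cdot\max\big\{\sqrt{h(\eps)},\,1/\log n\big\}\Big\rceil,\qquad\beta=1.
\]
As $n\to\infty$ we have $\eps\to0$, and hence $k=o(\sqrt n)$. For large $n$, condition \eqref{eq:standing} and the hypotheses of item 3 of Proposition~\ref{prop:main} hold. So $D_G\in\cT_{k,\alpha}$ in both the null and the planted case.

Let $\tau=k\sqrt{\eps/n}/(14\Lambda)$. The mean of $D_G$ is zero in the null case, and it has norm at least $\tau$ in the planted case. Since $k/\sqrt n\ge\sqrt{h(\eps)}$, the error of the estimator satisfies
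\[
h(\eps)\sqrt\eps\le14\Lambda\sqrt{h(\eps)}\cdot\tau<\tau/2
\]
for large $n$. Report a clique exactly when $\|\widehat\mu\|_2>\tau/2$. This test runs in time $\poly(n)$ and is correct with probability $0.9-o(1)$ under each hypothesis. This contradicts Conjecture~\ref{conj:pc}.\qed

\subsection{Proof of Theorem~\ref{thm:poly}}

Choose $\eta\in(0,1/4)$ so small that $k=\lceil n^{1/2-\eta}\rceil$ satisfies $k/\sqrt n\ge k^{-\delta/2}$ for large $n$. Let $\eps=k^{-\gamma}$ and
\[
\eps_1=\max\{\eps,\ k^{-2/(t-2)}\}.
\]
We apply Proposition~\ref{prop:main} with contamination $\eps_1$ and $\beta=1$. Condition \eqref{eq:standing} holds because $\eps_1\ge1/k$ and $n/k^2$ grows polynomially. The hypothesis of item 2 holds because
\[
\eps_1^{1-t/2}k^{t-1}\le k^t\le n^{t/2}/\log^tn.
\]
Hence $D_G\in\cM_{k,t}$, and $\|\mu_G\|_2\le1$.

We now lower the contamination from $\eps_1$ to $\eps$. Let $\zeta=\eps/\eps_1\le1$. Given a random vector $Y$, define $Y'$ to equal $\zeta^{-1/t}Y/4$ with probability $\zeta$, and $0$ otherwise. Let $P'$ and $D'$ be the results of applying this operation to $P_G$ and $D_G$. We can sample from $P'$, and $\dtv(P',D')\le\zeta\eps_1=\eps$.

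We check that $D'\in\cM_{k,t}$. Its mean is $\mu'=\zeta^{1-1/t}\mu_G/4$, which is $k$-sparse. For $Y\sim D_G$,
\[
\Cov(D')\preceq\tfrac1{16}\zeta^{1-2/t}\,\E[YY^T]\preceq I.
\]
For every $k$-sparse unit vector $v$,
\[
\|\ip{v,Y'-\mu'}\|_{L_t}\le2\|\ip{v,Y'}\|_{L_t}=\tfrac12\|\ip{v,Y}\|_{L_t}\le\tfrac12(\sqrt t+1)\le\sqrt t.
\]

In the null case $\mu'=0$. By the choice of $\eps_1$,
\[
\zeta^{1-1/t}\sqrt{\eps_1}=\eps^{1-1/t}\eps_1^{1/t-1/2}=\min\big\{\sqrt\eps,\ k^{1/t}\eps^{1-1/t}\big\}.
\]
So in the planted case,
\[
\|\mu'\|_2\ge\frac{k^{-\delta/2}}{56\Lambda}\min\big\{\sqrt\eps,\ k^{1/t}\eps^{1-1/t}\big\}.
\]
For large $n$, this is more than twice the error in the statement of the theorem. Thresholding $\|\widehat\mu\|_2$ as before detects the clique, which contradicts the weak form of Conjecture~\ref{conj:pc}.\qed

\subsection{Proof of Theorem~\ref{thm:const}}

Let $c=c_0/(28\Lambda)$. Fix $t$ and $\eps$, and set
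\[
k=\big\lceil n^{1/2+1/(4t)}\big\rceil,\qquad\beta=c_0\sqrt n/k.
\]
Condition \eqref{eq:standing} holds for large $n$. Since $k^{t-1}\le2^tn^{t/2-1/4}$ and $\eps$ is constant, the hypothesis of item 2 of Proposition~\ref{prop:main} holds as well. So for $G\sim\cG(n,k,\beta)$ we have $D_G\in\cM_{k,t}$ and $\|\mu_G\|_2\ge2c\sqrt\eps$.

An estimator with error $c\sqrt\eps$ returns $\widehat\mu$ with $\|\widehat\mu-\mu_G\|_2\le\|\mu_G\|_2/2$. The angle between $\widehat\mu$ and $\mu_G$ is then at most $\pi/6$. Let $u$ be the unit vector $-\widehat\mu/\|\widehat\mu\|_2$, extended by zeros to all $n$ vertices. Recall that $\mu_G$ is a negative multiple of $\one_S$, where $S=Q\cap[d]$ and $|S|\ge k/5$. Therefore
\[
\ip{u,\one_Q}=\ip{u,\one_S}\ge\frac{\sqrt3}2\sqrt{\frac k5}>\frac{\sqrt k}{10}.
\]
This contradicts Conjecture~\ref{conj:pds}.\qed

\subsection{Additive Contamination}\label{sec:huber}

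In Huber's model, the data come from $(1-\eps)D+\eps F$ for an arbitrary distribution $F$. Consider the formulation of \cite{DKKPP22}, in which the mean need not be sparse and the error is measured in the $(2,k)$-norm. The three theorems hold in this setting too, with different absolute constants.

To see this, take $D_0$ as the inlier distribution in place of $D$. It is obtained from $P$ by conditioning on an event of probability at least $1-\eps$. So $P=(1-\eps)D_0+\eps F$ for some $F$. The operation $Y\mapsto Y'$ used for Theorem~\ref{thm:poly} preserves this form. The covariance and moment bounds for $D_0$ are Lemmas~\ref{lem:D0}, \ref{lem:fixed} and~\ref{lem:all}.

The mean of $D_0$ is zero in the null case, and it is $\mu^*+e$ in the planted case. In all three proofs $\beta^2k/\log n\to\infty$. Hence (G3) and Lemma~\ref{lem:D0} give
\[
\|e\|_{2,k}\le C\sqrt{\eps k\log n/n}=o(\|\mu^*\|_2).
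\]
An accurate estimate of the mean in the $(2,k)$-norm is therefore also close to the $k$-sparse vector $\mu^*$ in that norm. Keeping its $k$ largest coordinates gives a vector whose $\ell_2$-distance from $\mu^*$ is at most three times as large \cite[Fact 2.1]{DKKPP22}. The three arguments then apply to this vector.

\end{document}
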